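\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem 3.2}
\newtheorem*{thmB}{Theorem 5.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title{Manifolds as simplicial groups with a surface relator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following Kan, a finite complex can be encoded by a free simplicial group, each cell being attached along a word. We prove that a complex is homotopy equivalent to a closed orientable PL--manifold if and only if it has such a model in which the top cell is attached along the relator of a closed surface, subject to a normalization on triples of faces from dimension $5$ on. The model determines the manifold up to PL--homeomorphism. Without the normalization, it still produces a topological manifold. The proof shows that, after stabilization, the fundamental groups of the pieces of any multisection assemble into a simplicial group.
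\end{abstract}

\maketitle

\section{Introduction}

Closed orientable surfaces can be recognized among $2$--complexes by the word $[a_1,b_1]\cdots[a_g,b_g]$. Stallings and Jaco \cite{Stallings,Jaco} used Heegaard splittings to describe $3$--manifolds by pairs of free quotients of a surface group. Abrams, Gay and Kirby \cite{AGK} used trisections to describe smooth $4$--manifolds by triples of such quotients. In higher dimensions, the classical way of recognizing manifolds among homotopy types is quite different: it goes through Poincar\'e duality, bundle reductions and surgery obstructions. We show here that the surface relator characterizes manifolds in every dimension.

Ben Aribi, Courte, Golla and Moussard \cite{BCGM} extended Heegaard splittings and trisections to multisections of $(n+1)$--manifolds, and Courte, Moussard, Ren and Zhou \cite{CMRZ} proved that these always exist. A multisection gives $n$ free quotients of a surface group. However, the definition of a multisection diagram is recursive and topological: each proper subdiagram has to represent a connected sum of copies of $S^1\times S^k$. From dimension $5$ on, this cannot be expressed by asking that some quotient groups be free. The missing algebraic structure turns out to be a system of degeneracy maps.

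Kan \cite{Kan} showed that a finite connected complex is the classifying space $BG$ of a free simplicial group $G$, with one generator of degree $k-1$ for each $k$--cell. Suppose that $G$ is generated in degrees less than $n$. A word $R\in G_{n-1}$ with trivial faces prescribes a further $(n+1)$--cell, and we set $X(G,R)=BG\cup_Re^{n+1}$. We call $(G,R)$ a \emph{surface model} if
\[R=[a_1,b_1]\cdots[a_g,b_g]\]
for some basis $(a_1,b_1,\dots,a_g,b_g)$ of $G_{n-1}$, where $g$ is the rank of $G_{n-2}$. For $n\geq4$, the model is \emph{tame} if, given any three faces, the basis can be chosen so that each of them kills $a_i$ or $b_i$ for every $i$. For $n\leq3$, all models are declared tame.

\begin{thmA}
Let $n\geq2$.
\begin{enumerate}
\item A tame surface model $(G,R)$ determines a closed orientable PL $(n+1)$--manifold $W(G,R)$, well defined up to PL--homeomorphism and homotopy equivalent to $X(G,R)$.
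\item Every closed connected orientable PL $(n+1)$--manifold is PL--homeomorphic to some $W(G,R)$.
\item For every surface model, tame or not, $X(G,R)$ is homotopy equivalent to a closed orientable topological $(n+1)$--manifold.
\end{enumerate}
\end{thmA}

\begin{corollary}
A connected complex $X$ is homotopy equivalent to a closed orientable PL--manifold of dimension $n+1\geq3$ if and only if it is homotopy equivalent to $X(G,R)$ for a tame surface model of that dimension. If $H^4(X;\Z/2)=0$, the word ``tame'' can be omitted.
\end{corollary}

The last assertion follows from (3) and the vanishing of the Kirby--Siebenmann obstruction \cite{KS}. The criterion mentions neither duality nor bundles, and it makes no assumption on the fundamental group. Applied to a $K(\pi,1)$, it characterizes the groups of closed orientable aspherical PL--manifolds by the shape of one word in a free simplicial resolution.

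The closest result we know in arbitrary dimension is rational. Stasheff \cite{Stasheff} proved that, in the Lie model of a simply connected rational Poincar\'e space, the top cell can be attached by a quadratic element. Theorem~\ref{thm:main} is an integral, non-abelian statement of the same form, but it separates manifolds from Poincar\'e complexes. We shall see that, for a simply connected complex with torsion-free homology, duality already makes $R$ a surface relator \emph{modulo triple commutators}. Removing the remaining commutators is the whole problem of finding a manifold structure.

The relation with multisections is the following. The group $G_{n-1}$ is the fundamental group of the punctured central surface, its $n$ faces are the inclusions into the $3$--dimensional handlebodies, and the iterated faces are the inclusions into the higher pieces. Call a multisection \emph{simplicial} when its fundamental groups arise in this way from a free simplicial group.

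\begin{thmB}
Every multisection of a closed orientable PL--manifold has a simplicial stabilization.
\end{thmB}

Part (2) of Theorem~\ref{thm:main} combines this with the existence theorem of \cite{CMRZ}, which we use as a black box. Homotopy colimits of the kind used below were studied by Ellis and Mikhailov \cite{EM} in order to compute homotopy groups. We leave two points unsettled.

\begin{question}
Is the manifold in part (3) always PL?
\end{question}

\begin{question}
Does every closed simply connected PL--manifold of dimension at least $5$ have a surface model with the minimal number of cells allowed by its homology?
\end{question}

\subsection*{Plan of the paper}
Section~\ref{sec:cubes} associates a cube of free groups with a multisection. Surface models are introduced in Section~\ref{sec:models}. In Section~\ref{sec:build}, we build a manifold from a model, which proves parts (1) and (3) of Theorem~\ref{thm:main}. Section~\ref{sec:simplicial} contains the proofs of Theorem~\ref{thm:simplicial} and of part (2). Section~\ref{sec:examples} gives examples, and Section~\ref{sec:duality} compares surface models with Poincar\'e duality.

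\section{Multisections and cubes of groups}\label{sec:cubes}

We fix $n\geq2$ and $N=\{0,\dots,n-1\}$. Manifolds are connected and orientable, and they are PL unless called topological. We write $A\setminus i$ for $A\setminus\{i\}$, and $A^c$ for $N\setminus A$.

Recall from \cite{BCGM} that an \emph{$n$--section} of a closed $(n+1)$--manifold is a decomposition $W=\bigcup_{i\in N}W_i$ with the following properties, where $W_A=\bigcap_{i\in A}W_i$. The piece $\Sigma=W_N$ is a closed surface, whose genus $g$ is the genus of the multisection. Every other $W_A$, for $A\neq\emptyset$, is a $1$--handlebody of dimension $n+2-|A|$, with boundary $\bigcup_{i\notin A}W_{A\cup i}$. A \emph{diagram} consists of $\Sigma$ and a cut-system for each of the $3$--dimensional pieces $W_{N\setminus i}$.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item {\rm(\cite{CMRZ})} Every closed PL $(n+1)$--manifold has an $n$--section.
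\item {\rm(\cite[Theorem 3.2]{BCGM})} Two multisected PL--manifolds with the same diagram are PL--homeomorphic.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{cube} $F$ consists of groups $F^A$, for $\emptyset\neq A\subset N$, and of compatible homomorphisms $F^A\to F^B$ for $B\subset A$. The map $F^A\to F^{A\setminus i}$ is denoted by $d_i$. Free products of cubes are taken levelwise. The \emph{realization} of $F$ is $|F|=\hocolim_ABF^A$.

For $\emptyset\neq J\subset N$, the cube $E_J$ is equal to $\Z$ at the sets containing $J$, with identity maps, and is trivial elsewhere. A cube is \emph{elementary} if it is a finite free product of cubes $E_J$ with $J\neq N$.
\end{definition}

An element $R\in F^N$ killed by all the $d_i$ is the same thing as a morphism $E_N\to F$. Since $|E_N|\simeq S^n$, it defines a map $S^n\to|F|$. We denote the mapping cone by $X(F,R)$.

Given a multisection, remove a small open ball centered at a point of $\Sigma$, and indicate this puncture by a superscript $\circ$. With a basepoint on $\partial\Sigma^\circ$, the groups $F^A=\pi_1(W_A^\circ)$ form \emph{the cube of the multisection}. They are free, and $F^A=\pi_1(W_A)$ for $A\neq N$. The class $R\in F^N$ of $\partial\Sigma^\circ$ is a product of $g$ commutators of basis elements, and it is killed by all the $d_i$.

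For $\emptyset\neq J\subsetneq N$, the \emph{$J$--stabilization} is the connected sum with a genus--$1$ multisection of $S^{n+1}$ \cite[Section 5]{BCGM}. One of the two circle factors of its central torus survives exactly in the pieces $W_A$ with $A\supset J$, and the other one in those with $A\supset J^c$. Hence this move replaces $F$ with $F*E_J*E_{J^c}$, and multiplies $R$ by the commutator of the two new generators.

\begin{lemma}\label{lem:realization}
We have $W^\circ\simeq|F|$ and $W\simeq X(F,R)$.
\end{lemma}

\begin{proof}
The space $W^\circ$ is the homotopy colimit of the $W_A^\circ$. These are pointed aspherical spaces, so they are naturally equivalent to the $BF^A$. The same applies to the sphere $\partial W^\circ$. It meets $\Sigma^\circ$ along a circle and the other pieces along disks, so its cube is $E_N$. The inclusion $\partial W^\circ\to W^\circ$ therefore realizes the morphism $E_N\to F$ defined by $R$.
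\end{proof}

A cube has the \emph{filling property} if the following holds for all $\emptyset\neq T\subsetneq A\subset N$. Whenever elements $y_i\in F^{A\setminus i}$, for $i\in T$, satisfy $d_jy_i=d_iy_j$ for $i\neq j$, there is $y\in F^A$ such that $d_iy=y_i$ for all $i\in T$.

\begin{lemma}\label{lem:filling}
If $F$ is the cube of a multisection and $E$ is elementary, then $F*E$ has the filling property. In particular, so does $E$.
\end{lemma}

\begin{proof}
The cube $F*E$ is a retract of the cube of a stabilization, and the property passes to retracts. So we may assume that $E$ is trivial.

Set $Y_U=W^\circ_{A\setminus U}$ for $U\subset T$. We use the following case of the higher Blakers--Massey theorem \cite[Theorem 2.5]{Goodwillie}: if the map $\hocolim_{U'\subsetneq U}Y_{U'}\to Y_U$ is $|U|$--connected for every non-empty $U\subset T$, then $Y_\emptyset\to\holim_{U\neq\emptyset}Y_U$ is $1$--connected. As the $Y_U$ are aspherical, the fundamental group of this homotopy limit is the group of compatible families $(y_i)$. Thus the conclusion is what we want.

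To check the hypothesis, put $C=A\setminus U$. The homotopy colimit is $\bigcup_{i\in U}W^\circ_{C\cup i}$. We recover $W_C^\circ$ from this union by adding the pieces $W_B^\circ$ with $C\subset B\subset U^c$, by increasing dimension, each one along $(\partial W_B)^\circ$. Such a $W_B$ is a $1$--handlebody of dimension $m\geq|U|+2$, and the pair $(W_B^\circ,(\partial W_B)^\circ)$ is $(m-2)$--connected.

The last assertion is the case of the genus--$0$ multisection of the sphere.
\end{proof}

For a cube $F$ of finitely generated free groups, define integers $\mu_F(B)$ by
\[\mu_F(\emptyset)=0\qquad\text{and}\qquad\rk F^A=\sum_{B\subset A}\mu_F(B).\]
They are additive under free products, and $\mu_{E_J}$ is the indicator function of $J$. Set $\delta_F(B)=\mu_F(B)-\mu_F(B^c)$.

\begin{lemma}\label{lem:ranks}
For the cube of a multisection and $B\neq\emptyset$, the integer $\delta_F(B)$ depends only on $|B|$.
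\end{lemma}

\begin{proof}
Let $\emptyset\neq T\subsetneq N$ and $C=T^c$. By duality, $\chi(W_C,\partial W_C)=(-1)^{|T|}\chi(W_C)$. Computing the left hand side by inclusion--exclusion gives
\[\sum_{A\supset C}(-1)^{n-|A|}\chi(W_A)=\chi(W_C).\]
Now $\chi(W_A)=1-\rk F^A$ for $A\neq N$, and $\chi(\Sigma)=2-\rk F^N$. Hence
\[\sum_{A\supset C}(-1)^{n-|A|}\rk F^A=\rk F^C.\]
The two sides are $\sum_{B\supset T}\mu_F(B)$ and $\sum_{B\supset T}\mu_F(B^c)$, so $\sum_{B\supset T}\delta_F(B)=0$. By descending induction, $\delta_F(T)=(-1)^{n-|T|}\delta_F(N)$.
\end{proof}

\section{Surface models}\label{sec:models}

A simplicial group $G$ is \emph{free} if the $G_m$ are free groups with bases that are stable under the degeneracies. Its \emph{generators} are the non-degenerate basis elements, and we always assume that there are finitely many of them. We write $BG$ for the realization of the simplicial space $m\mapsto BG_m$. An element of $G_{n-1}$ with trivial faces defines a class in $\pi_{n-1}(G)=\pi_n(BG)$; see \cite{Kan,Curtis}.

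\begin{definition}
A \emph{surface model} of dimension $n+1$ is a pair $(G,R)$, where $G$ is a free simplicial group generated in degrees less than $n$ and $R\in G_{n-1}$, such that:
\begin{itemize}
\item $d_iR=1$ for all $i$,
\item $R=[a_1,b_1]\cdots[a_g,b_g]$ for some basis $(a_1,b_1,\dots,a_g,b_g)$ of $G_{n-1}$,
\item $G_{n-2}$ has rank $g$.
\end{itemize}
It is \emph{tame} if $n\leq3$, or if for any three faces $G_{n-1}\to G_{n-2}$ there is such a basis for which each of the three faces kills $a_i$ or $b_i$, for every $i$. We set $X(G,R)=BG\cup_Re^{n+1}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}
\item A tame surface model $(G,R)$ determines a closed orientable PL $(n+1)$--manifold $W(G,R)$, well defined up to PL--homeomorphism and homotopy equivalent to $X(G,R)$.
\item Every closed connected orientable PL $(n+1)$--manifold is PL--homeomorphic to some $W(G,R)$.
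\item For every surface model, tame or not, $X(G,R)$ is homotopy equivalent to a closed orientable topological $(n+1)$--manifold.
\end{enumerate}
\end{theorem}

\begin{remark}
The three conditions defining a surface model can be checked algorithmically, the second one by Whitehead's algorithm \cite{Whitehead}. No sphere has to be recognized, in contrast with the definitions of a combinatorial manifold and of a multisection diagram.
\end{remark}

We regard a simplicial group as a contravariant functor $A\mapsto G^A=G_{|A|-1}$ on non-empty finite totally ordered sets. Its restriction to the subsets of $N$ and their inclusions is \emph{the face cube} of $G$.

\begin{lemma}\label{lem:facecube}
If $G$ is free and generated in degrees less than $n$, the realization of its face cube $F$ is naturally equivalent to $BG$. Consequently $X(F,R)\simeq X(G,R)$ for every $R\in G_{n-1}$ with trivial faces.
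\end{lemma}

\begin{proof}
By cofinality \cite[Lemma 1.2.4.17]{Lurie}, $|F|$ is equivalent to the $(n-1)$--skeleton of the simplicial space $m\mapsto BG_m$. Compatibly with the degeneracies, $BG_m$ is equivalent to a wedge of circles indexed by the basis of $G_m$. For $m\geq n$, all these circles are degenerate, so the higher skeleta do not change the homotopy type.

For the last assertion, apply naturality to the free simplicial group on one generator of degree $n-1$ with trivial faces. Its face cube is $E_N$.
\end{proof}

The next lemma is where the degeneracies replace the recursive condition on subdiagrams.

\begin{lemma}\label{lem:connected}
Let $G$ be a simplicial group and $\emptyset\neq T\subsetneq A\subset N$, with $|T|\geq2$. Then
\[Y=\hocolim_{U\subsetneq T}BG^{A\setminus U}\]
has fundamental group $G^{A\setminus T}$, and its universal cover is $(|T|-1)$--connected.
\end{lemma}

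\begin{proof}
We prove two statements by induction on $|T|\geq1$:
\begin{itemize}
\item[(a)] the map $G^A\to G^{A\setminus T}$ is onto, and its kernel is the product of the $\ker d_i$ for $i\in T$;
\item[(b)] the homology $H_*(A,T)$ of the pair $(BG^{A\setminus T},Y)$, with coefficients in any $G^{A\setminus T}$--module, vanishes in degrees at most $|T|$.
\end{itemize}

As $T\neq A$, some $i\in T$ is adjacent, in the ordered set $A$, to some $j\notin T$. The retraction $A\to A\setminus i$ sending $i$ to $j$ is monotone. For each $U\subset T'=T\setminus i$, it restricts to $A\setminus U$, and so it induces a section $s$ of
\[d_i:G^{A\setminus U}\to G^{(A\setminus U)\setminus i}.\]
These sections commute with the $d_k$ for $k\in T'$, and with the maps to $G^{A\setminus T}$. For $|T|=1$, both statements follow from the surjectivity of $d_i$. Assume now that $|T|\geq2$.

If $x\in G^A$ dies in $G^{A\setminus T}$, write $x=(x\,s(d_ix)^{-1})\,s(d_ix)$. The first factor lies in $\ker d_i$. By induction, $d_ix$ lies in the product of the $\ker d_k$ for $k\in T'$, hence so does the second factor. This proves (a).

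For (b), use the exact sequence
\[\cdots\to H_k(A,T')\xrightarrow{d_i}H_k(A\setminus i,T')\to H_k(A,T)\to H_{k-1}(A,T')\to\cdots.\]
The map $d_i$ is split by $s$. So $H_k(A,T)$ injects into $H_{k-1}(A,T')$, which vanishes for $k\leq|T|$.

For $|T|\geq2$, van Kampen's theorem and (a) identify $\pi_1(Y)$ with $G^{A\setminus T}$. We conclude by (b), with coefficients in the group ring, and the Hurewicz theorem.
\end{proof}

\section{From surface models to manifolds}\label{sec:build}

We need the following known results.

\begin{theorem}\label{thm:rigid}
Let $M$ be a closed orientable topological $m$--manifold, $m\geq3$, whose fundamental group is free of rank $k$ and whose universal cover is $(m-2)$--connected. Set $M_0=\sharp^k(S^1\times S^{m-1})$.
\begin{enumerate}
\item If $m=4$, then $M$ is topologically $s$--cobordant to $M_0$.
\item If $m\neq4$, then $M$ is homeomorphic to $M_0$. If moreover $M$ is PL, it is PL--homeomorphic to $M_0$.
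\end{enumerate}
\end{theorem}

For $m=3$, this follows from Kneser's conjecture and the Poincar\'e conjecture, as explained in \cite{AGK}. For $m=4$, see \cite{CH,Hillman}. For $m\geq5$, the manifold $M$ is homotopy equivalent to $M_0$ by the classification of Poincar\'e complexes by their fundamental triples \cite{BB}, because the $m$--th homology of a free group vanishes. It is then homeomorphic to $M_0$ by \cite{Cappell,KL}. The PL statement follows from \cite{KS}, since $H^3(M_0;\Z/2)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (1) and (3)]
Let $(G,R)$ be a surface model. By descending induction on $C\neq\emptyset$, we construct compact manifolds $W_C$ of dimension $n+2-|C|$, with
\[\partial W_C=M_C:=\bigcup_{i\notin C}W_{C\cup i}.\]
The $W_C^\circ$ will be aspherical, and their fundamental groups will form the face cube of $G$.

Let $W_N=\Sigma$ be a surface of genus $g$, and identify $\pi_1(\Sigma^\circ)$ with $G_{n-1}$ so that the boundary represents $R$. Each face $d_i$ induces an epimorphism from $\pi_1(\Sigma)$ onto the free group $G_{n-2}$ of rank $g$. Such an epimorphism is induced by the inclusion of $\Sigma$ as the boundary of a handlebody \cite{Jaco}. We take this handlebody as $W_{N\setminus i}$.

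Now let $|C|\leq n-2$, allowing $C=\emptyset$, and suppose that $W_A$ is constructed for all $A\supsetneq C$. Using collars, one sees inductively that near an interior point of $W_A$, the union $M_C$ is the product of $W_A$ with the boundary of the orthant $[0,\infty)^{A\setminus C}$. So $M_C$ is a closed manifold, of dimension $m=n+1-|C|$. It is orientable, because $\Sigma$ is orientable, has a product neighborhood, and carries the fundamental group. As in Lemma~\ref{lem:realization},
\[M_C^\circ\simeq\hocolim_{A\supsetneq C}BG^A.\]

If $C\neq\emptyset$, apply Lemma~\ref{lem:connected} with $A=N$ and $T=C^c$. It shows that $\pi_1(M_C)=G^C$ is free and that the universal cover of $M_C$ is $(m-2)$--connected. By Theorem~\ref{thm:rigid}, $M_C$ bounds a $1$--handlebody, or the union of a $1$--handlebody and an $s$--cobordism when $m=4$. We take this filling as $W_C$. It is aspherical, and $M_C\to W_C$ is an isomorphism on fundamental groups, so the induction goes on.

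At the last step, we obtain a closed topological $(n+1)$--manifold $W=M_\emptyset$. The proof of Lemma~\ref{lem:realization} applies to it, and Lemma~\ref{lem:facecube} gives $W\simeq X(G,R)$. This proves (3).

Assume now that the model is tame. We claim that all the $W_C$ can be taken to be PL $1$--handlebodies. By Theorem~\ref{thm:rigid}, only the case $m=4$ and $C\neq\emptyset$ needs an argument. Here $M_C$ is trisected, with the three handlebodies $W_{N\setminus i}$, $i\notin C$. Choose a basis $(a_j,b_j)$ adapted to these three faces. An automorphism of $\pi_1(\Sigma^\circ)$ fixing the boundary word is induced by a homeomorphism (Dehn--Nielsen--Zieschang). Hence the $a_j$ and $b_j$ are represented by a standard system of simple closed curves.

By Dehn's lemma, each of the three handlebodies has a cut-system made of one curve from each pair $\{a_j,b_j\}$. So the trisection is a connected sum of genus--$1$ trisections of $S^4$ and $S^1\times S^3$, and $M_C$ bounds a PL $1$--handlebody. This proves the claim.

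Thus $W$ is a multisected PL--manifold. The identification of $\pi_1(\Sigma^\circ)$ with $G_{n-1}$ is unique up to homeomorphism of $\Sigma^\circ$, and a handlebody is determined by the kernel of the map induced by the inclusion of its boundary. So the diagram depends only on $(G,R)$, up to homeomorphism and handleslides. By Theorem~\ref{thm:known}, the manifold $W(G,R)=W$ is well defined.
\end{proof}

\section{Simplicial multisections}\label{sec:simplicial}

An $n$--section is \emph{simplicial} if its cube is isomorphic to the face cube of a free simplicial group generated in degrees less than $n$.

\begin{theorem}\label{thm:simplicial}
Every multisection of a closed orientable PL--manifold has a simplicial stabilization.
\end{theorem}

The idea is to add degeneracies freely to the cube of the multisection, and to show that this amounts to a free product with an elementary cube. The elementary factors then have to be arranged in complementary pairs.

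Let $\emptyset\neq J\subsetneq N$. A cube $F'$ is obtained from a subcube $F$ by \emph{attaching a generator of type $J$} if $F'^A=F^A*\langle x_A\rangle$ for $A\supset J$, with $x_A\mapsto x_B$ for $A\supset B\supset J$, and $F'^A=F^A$ for the other $A$. The images of $x_N$ at the sets that do not contain $J$ need not be trivial.

\begin{lemma}\label{lem:attach}
In this situation, if $F$ has the filling property, then $F'\cong F*E_J$.
\end{lemma}

\begin{proof}
The elements $d_ix_N\in F^{N\setminus i}$, for $i\in J$, form a compatible family. Since $J\neq N$, they are the faces of some $y\in F^N$. The element $x_Ny^{-1}$ dies at every set which does not contain $J$. At a set $A\supset J$, its image can replace $x_A$ as a free generator.
\end{proof}

For $a\in N$, say that a cube is \emph{split at $a$} if its restriction to the sets containing $a$ is isomorphic to the restriction of a finite free product of cubes $E_B$ with $a\in B$. Here $B=N$ is allowed. On these sets $E_J$ coincides with $E_{J\cup a}$, so the property is preserved by free products with elementary cubes.

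\begin{lemma}\label{lem:split}
Every multisection has a stabilization whose cube is split at every $a\in N$.
\end{lemma}

\begin{proof}
Let $F$ be the cube of the multisection. It is enough to find, for each $a$, an elementary cube $E$ such that $F*E$ is split at $a$. Indeed, we can then add all these factors, together with the complementary ones.

List the sets containing $a$ as $A_1=\{a\},A_2,\dots$, by non-decreasing cardinality. We show by induction on $j$ that, after a free product with an elementary cube, $F$ is isomorphic on $A_1,\dots,A_j$ to a free product $C$ of copies of $E_{A_1},\dots,E_{A_j}$. This is clear for $j=1$, because $F^{\{a\}}$ is free.

Assume that it holds for $j-1$, and put $A=A_j$. Let $L$ be the group of compatible families of elements of the $F^{A\setminus i}\cong C^{A\setminus i}$, for $i\in A\setminus a$. By Lemma~\ref{lem:filling}, the maps $p:F^A\to L$ and $q:C^A\to L$ are onto. Consider the three homomorphisms
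\[(p,1),\ (p,q),\ (1,q):F^A*C^A\to L.\]
They differ by automorphisms of the source, by the usual Tietze argument. For instance, to pass from the first one to the second, multiply each basis element of $C^A$ by an element of $F^A$ with the required image.

Add $\rk C^A$ copies of $E_{A\setminus a}$ to $F$, and $\rk F^A$ copies of $E_A$ to $C$. This changes nothing at $A_1,\dots,A_{j-1}$. At $A$, it replaces $p$ with $(p,1)$ and $q$ with $(1,q)$. So the isomorphism extends to $A$.
\end{proof}

Given a cube $F$ of finitely generated free groups, define a simplicial group $\widehat F$ by
\[\widehat F^A=\mathop{\ast}_{\tau:A\to N}F^{\tau(A)},\]
where $A$ is a non-empty finite totally ordered set and $\tau$ runs over the monotone (non-decreasing) maps. A monotone map $\theta:B\to A$ sends the factor indexed by $\tau$ to the factor indexed by $\tau\theta$, through $F^{\tau(A)}\to F^{\tau\theta(B)}$.

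Choose a basis of each group of $F$. The degeneracies preserve the resulting bases, and the non-degenerate basis elements are those for which $\tau$ is injective. Hence $\widehat F$ is free and generated in degrees less than $n$. Its face cube contains $F$, as the factors indexed by the inclusions.

\begin{lemma}\label{lem:hat}
If $F$ is the cube of a multisection and is split at every $a\in N$, then the face cube of $\widehat F$ is isomorphic to $F*E$ for some elementary cube $E$.
\end{lemma}

\begin{proof}
We first filter the face cube. For a monotone map $\sigma:N\to N$, set $\|\sigma\|=\sum_i|\sigma(i)-i|$. Let $J(\sigma)$ be the set of all $i$ such that
\begin{itemize}
\item $\sigma(i)>i$ and $i$ is the first point of its fiber, or
\item $\sigma(i)<i$ and $i$ is the last point of its fiber.
\end{itemize}
A monotone map $\tau:A\to N$, with $\emptyset\neq A\subset N$, has a unique monotone extension $\bar\tau:N\to N$ of minimal norm. Namely, $\bar\tau(i)$ is the point nearest to $i$ in the interval of values allowed by $\tau$. We claim that
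\begin{equation}\label{eq:shelling}
\overline{\sigma|_A}=\sigma\quad\Longleftrightarrow\quad A\supset J(\sigma).
\end{equation}
If $i\in J(\sigma)\setminus A$, moving $\sigma(i)$ one step towards $i$ gives a monotone extension of $\sigma|_A$ of smaller norm. Conversely, suppose that $A\supset J(\sigma)$ and $\sigma(i)>i$. The first point of the fiber of $i$ lies in $J(\sigma)$, hence in $A$. So every monotone extension of $\sigma|_A$ takes a value at least $\sigma(i)$ at $i$. The case $\sigma(i)<i$ is symmetric, and \eqref{eq:shelling} follows.

Order the maps $\sigma$ by non-decreasing norm. The factors indexed by the $\tau$ for which $\bar\tau$ lies in an initial segment form a subcube. The first stage, $\sigma=\mathrm{id}$, is $F$. By \eqref{eq:shelling}, a later stage $\sigma$ adds one factor $F^{\sigma(A)}$ at each set $A\supset J$, where $J=J(\sigma)$. These factors map into the previous stages at the sets which do not contain $J$.

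Since $\sigma\neq\mathrm{id}$, it has a fiber with at least two points. Let $[b,c]$ be any such fiber, and let $v$ be the value of $\sigma$ on it. This fiber meets $J$: we have $b\in J$ if $v>b$, and $c\in J$ otherwise. It is not contained in $J$, because its point nearest to $v$ is not in $J$. In particular, $J\neq\emptyset$, and every point of $\sigma(N)\setminus\sigma(J)$ has a single preimage.

Pick $a\in\sigma(J)$. As $F$ is split at $a$, there is a basis of $F^{\sigma(N)}$, and a set $B(x)\subset\sigma(N)$ for each basis element $x$, with the following property. For $a\in A'\subset\sigma(N)$, the $x$ with $B(x)\subset A'$ map to a basis of $F^{A'}$, and the other ones map to $1$. For $A\supset J$, the condition $B(x)\subset\sigma(A)$ is equivalent to $A\supset J_x$, where
\[J_x=J\cup\sigma^{-1}\big(B(x)\setminus\sigma(J)\big).\]
The set $J_x$ is non-empty. It differs from $N$, because it misses a point of $[b,c]$.

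Thus the stage $\sigma$ is obtained from the previous one by attaching a generator of type $J_x$ for each $x$. We conclude by induction, using Lemmas~\ref{lem:filling} and~\ref{lem:attach}.
\end{proof}

\begin{lemma}\label{lem:disk}
For $1\leq k\leq n-1$, there is a free simplicial group $D_k$, generated in degrees less than $n$, whose face cube is isomorphic to the free product of the $E_J$ with $|J|=k$, each taken once.
\end{lemma}

\begin{proof}
Let $D_k$ be the free group on the pointed simplicial set $\Delta^k/\Lambda^k_0$. A basis of $D_k^A$ consists of the monotone maps $\tau:A\to\{0,\dots,k\}$ whose image contains $\{1,\dots,k\}$. The structure maps are given by composition, a map being read as $1$ when it fails this condition.

Associate with $\tau$ the set of first points of its fibers over $1,\dots,k$. For each $k$--element set $J\subset A$, there is exactly one $\tau$ with associated set $J$. The restriction of this $\tau$ to a subset containing $J$ has the same associated set. Its restriction to any other subset is either trivial or associated with a set of larger sum. Taking the $J$ by non-increasing sum, we build the face cube from the trivial cube by attaching one generator of each type $J$. Apply Lemmas~\ref{lem:filling} and~\ref{lem:attach}.
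\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplicial}]
By Lemma~\ref{lem:split}, we may assume that the cube $F$ of the multisection is split at every point. By Lemma~\ref{lem:hat}, the face cube of $\widehat F$ is $F*E$, where $E$ contains some number $m(J)$ of copies of $E_J$, for each $\emptyset\neq J\subsetneq N$.

The rank of $\widehat F^A$ depends only on $|A|$, so $\delta_{F*E}(J)$ depends only on $|J|$. The same is true of $\delta_F(J)$ by Lemma~\ref{lem:ranks}. Hence
\[m(J)-m(J^c)=\varepsilon(|J|)\]
for a function $\varepsilon$ which satisfies $\varepsilon(n-k)=-\varepsilon(k)$.

Let $G$ be the free product of $\widehat F$ with $-\varepsilon(k)$ copies of $D_k$, for each $k$ such that $\varepsilon(k)<0$. By Lemma~\ref{lem:disk}, the face cube of $G$ is the free product of $F$ with an elementary cube in which $E_J$ and $E_{J^c}$ occur equally often, for every $J$. This is the cube of a stabilization of the given multisection.
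\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
Choose a multisection of $W$, by Theorem~\ref{thm:known}. If $n\geq4$, any three of its $3$--dimensional handlebodies define a trisection of some $\sharp^k(S^1\times S^3)$. Any two trisections of a $4$--manifold have a common stabilization \cite{GK}. So this one becomes, after stabilizations, a connected sum of genus--$1$ trisections of $S^4$ and $S^1\times S^3$.

The three kinds of stabilization of this trisection are induced by the $\{i\}$--stabilizations of $W$, where $i$ runs over the three indices concerned. Moreover, any further stabilization of $W$ only adds a genus--$1$ trisection of $S^4$ or $S^1\times S^3$. We may therefore assume that all these trisections are such connected sums and, by Theorem~\ref{thm:simplicial}, that the multisection is simplicial.

Let $G$ be the corresponding simplicial group, and let $R\in G_{n-1}=\pi_1(\Sigma^\circ)$ be the boundary word. Then $(G,R)$ is a surface model. It is tame: for a given triple, take as a basis the pairs of dual curves of the genus--$1$ summands. The manifolds $W(G,R)$ and $W$ have the same diagram, so they are PL--homeomorphic.
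\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Lens spaces}
Let $n=2$. Let $G$ be generated by $x\in G_0$ and $y\in G_1$, with $d_0y=1$ and $d_1y=x^p$, and set $R=[s_0x,y]$. The two solid tori have meridians $y$ and $y(s_0x)^{-p}$, so $W(G,R)=L(p,1)$.

In any simplicial splitting of genus $1$, the class $s_0x$ is a longitude of both solid tori. The genus--$1$ splitting of $L(5,2)$ has no such class. Hence stabilizations are needed in Theorem~\ref{thm:simplicial}.

\subsection{The projective plane}
Let $n=3$, and let $G$ have a single generator $x\in G_1$, so that $BG\simeq S^2$. The word $R=[s_0x,s_1x]$ has trivial faces; it is the classical simplicial representative of the Hopf map. The three faces kill $s_1x$, $(s_0x)(s_1x)^{-1}$ and $s_0x$ respectively. We recover the genus--$1$ trisection of $\mathbb{C}\mathrm{P}^2$.

\subsection{Products of spheres}
Let $p,q\geq2$ and $n+1=p+q$. Let $G$ be generated by $x\in G_{p-1}$ and $y\in G_{q-1}$, both with trivial faces. The top cell of $S^p\times S^q$ is attached by a Whitehead product. In $G$, this is represented by a suitably ordered product
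\[R=\prod[s_\beta x,s_\alpha y]^{\pm1}\]
over the $(p-1,q-1)$--shuffles $(\alpha,\beta)$ \cite{Curtis}. Each basis element of $G_{n-1}$ occurs in exactly one of these commutators, and
\[\rk G_{n-2}=\binom{n-2}{p-1}+\binom{n-2}{q-1}=\binom{n-1}{p-1}\]
is the number of commutators. So $(G,R)$ is a surface model. For $S^2\times S^3$, it reads
\[R=[s_2s_1x,s_0y]\,[s_2s_0x,s_1y]^{-1}\,[s_1s_0x,s_2y].\]
Its genus is $3$, as for the quadrisection of $S^2\times S^3$ in \cite{BCGM}.

\section{Poincar\'e duality}\label{sec:duality}

Let $X$ be a simply connected finite Poincar\'e complex of dimension $n+1$, with torsion-free homology. It is homotopy equivalent to a complex with one $(n+1)$--cell, no higher cells, and zero cellular differential. Write this complex as $BG\cup_Re^{n+1}$, with one generator of $G$ for each cell of dimension $2,\dots,n$. We denote by $\gamma_k$ the terms of the lower central series of $G_{n-1}$.

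\begin{proposition}\label{prop:duality}
There is a basis $(a_1,b_1,\dots,a_g,b_g)$ of $G_{n-1}$, with $g=\rk G_{n-2}$, such that
\[R\equiv[a_1,b_1]\cdots[a_g,b_g]\pmod{\gamma_3}.\]
\end{proposition}

\begin{proof}
The abelianization of $G$ is $\bigoplus_kP^k$, where $P^k$ is the simplicial abelian group whose normalized complex is $H_{k+1}(X)$, placed in degree $k$. The top cell is a cellular cycle, so $R\in\gamma_2$. Its class in $\gamma_2/\gamma_3$ is an alternating tensor $\omega=\sum\omega_{kl}$, where $\omega_{kl}\in(P^k\otimes P^l)_{n-1}$ has trivial faces.

The normalized complex of $P^k\otimes P^l$ vanishes above degree $k+l$. In degree $k+l$, its cycles are the images of $H_{k+1}(X)\otimes H_{l+1}(X)$ under the shuffle map. Hence $\omega_{kl}=0$ for $k+l<n-1$. For $k+l=n-1$, the tensor $\omega_{kl}$ is the shuffle image of a class in $H_{k+1}(X)\otimes H_{l+1}(X)$. Up to sign, this class is the corresponding component of the diagonal of $[X]$. Indeed, the filtration of $\Z G$ by the powers of the augmentation ideal gives the cobar spectral sequence, whose first differential is the reduced diagonal; see \cite{Curtis}.

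By Poincar\'e duality, these components are unimodular. The shuffle map pairs each set of degeneracies with its complement, so the $\omega_{kl}$ with $k+l=n-1$ are unimodular as well. Being block triangular, $\omega$ is unimodular. It is therefore standard in some basis of the abelianization of $G_{n-1}$, and we lift this basis to $G_{n-1}$.

Finally, set $\beta_k=\rk H_{k+1}(X)$ for $0\leq k\leq n-1$. Then $\rk G_m=\sum_k\binom mk\beta_k$ for $m\leq n-1$. The symmetry $\beta_k=\beta_{n-1-k}$ gives $\rk G_{n-1}=2\rk G_{n-2}$.
\end{proof}

\begin{example}
Consider the Gitler--Stasheff complex
\[X=(S^2\vee S^3)\cup_{[\iota_2,\iota_3]+\iota_2\eta^2}e^5.\]
It satisfies Poincar\'e duality, but its Spivak fibration has no topological reduction \cite{GS,MM}. Its word is the genus--$3$ relator of $S^2\times S^3$ written above, multiplied by a word representing the generator of $\pi_4(S^2)$. By Proposition~\ref{prop:duality}, this is a surface relator modulo $\gamma_3$. By Theorem~\ref{thm:main}, no change of model for $X$, however many cells it adds, turns it into a surface model.
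\end{example}

\end{document}
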